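\documentclass[preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Dom}{\mathop{\rm Dom}\nolimits}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}

\begin{document}

\title{A Universal Power Law at the Lower Bound of Stress Tensor
Probability Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vacuum fluctuations of a time averaged energy density have a skewed
probability distribution, which ends at the optimal quantum inequality
bound. This paper determines the form of the distribution at that bound for
massless free fields in four dimensions, and in every other even dimension.
The sampling function is required to switch on and off regularly and faster
than any power, as Gaussians and the usual compactly supported functions do.
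It will be proved that the probability of an outcome within $\epsilon$ of
the bound is $\epsilon^{Nk/24}$ times a slowly varying factor. Here $N$ is the
number of independent squared fields in the operator, and $k$ is the number
of intervals on which the sampling function is positive. For one interval in
four dimensions, the exponent is $1/6$ for the scalar field and $1/4$ for the
electromagnetic field. Thus the spike at the lower bound known in two
dimensions persists in four, which answers a question of Fewster, Ford and
Roman for this class of sampling functions.
\end{abstract}

\maketitle

\baselineskip=14pt

\section{Introduction}

This paper is concerned with the most negative outcomes of a measurement of
a time averaged energy density in the vacuum. The distribution of outcomes
has a long positive tail, and an edge at a finite negative value. In four
dimensions the tail has been studied in detail, but the behavior at the edge
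has been an open question. It will be shown to be a power law, whose exponent
does not depend on the width or the shape of the sampling function.

Earlier work will be reviewed and the result stated in Sec.~\ref{sec:prob}.
The proof has three parts. The low lying modes of the averaged operator will
be constructed in Sec.~\ref{sec:modes}, and found to have a Planck spectrum
wherever the sampling is switched on or off. An exact formula for the
generating function will be derived in Sec.~\ref{sec:gen}, and its limit
taken in Sec.~\ref{sec:exp}. The result will then be applied to stress
tensors, including that of the electromagnetic field in an inflating
universe. Units with $\hbar=c=1$ are used throughout.

\section{Probability Distributions}
\label{sec:prob}

Ford~\cite{Ford06} showed, from the second and third moments in a
two-dimensional model, that a time averaged Wick square has a skewed
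distribution. He proposed that the same is true of the energy density, and
that its distribution terminates at the quantum inequality bound. Fewster,
Ford and Roman~\cite{FFR10} confirmed this for two-dimensional conformal field
theory. For a Gaussian average of one chiral component of the stress tensor,
with central charge $c$, the moments determine the distribution, and its
density is
\begin{equation}
\frac{\beta_0^\alpha}{\Gamma(\alpha)}\,(x+Q)^{\alpha-1}\,
\e^{-\beta_0(x+Q)}\,,\qquad x>-Q\,,\qquad \alpha=\frac{c}{24}\,,
\label{eq:gamma}
\end{equation}
where $\beta_0$ and $Q$ are positive constants. Further two-dimensional
examples of this shifted Gamma form, with other values of $\alpha$, were found
in Refs.~\cite{FH19,AF19}. Reference~\cite{FH19} also reduces the general
two-dimensional problem to conformal welding.

In four dimensions, moments have been used to study the positive
tail~\cite{FFR12,FF15,FF20} and to estimate the lower bound for Lorentzian
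sampling~\cite{FFR12}. The tail has also been studied by numerical
diagonalization~\cite{SFF18}. The integrable spike of Eq.~(\ref{eq:gamma}) at
$x=-Q$ is harder to detect. Fewster, Ford and Roman~\cite{FFR14} noted that
their methods could not decide whether the four-dimensional energy density has
one, and posed this as a problem.

On an inertial worldline, a massless free field in an even number of
dimensions, or one of its derivatives, is a multiple of
\begin{equation}
\Phi(t)=\int_0^\infty\frac{d\omega}{\sqrt{2\pi}}\;\omega^{p/2}
\left(a_\omega\,\e^{-i\omega t}+a^\dagger_\omega\,\e^{i\omega t}\right),
\qquad p=2m+1\,,
\end{equation}
with $m\geq0$ an integer. The fields in the four-dimensional energy density
have $p=3$. We first treat a single square,
\begin{equation}
T=\frac12\int_{-\infty}^\infty f(t):\!\Phi(t)^2\!:\,dt\,.
\end{equation}
Let $\hh=L^2(0,\infty)$ be the one-particle space, and let $\cal D$ consist of
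the $\phi\in\hh$ with $\omega^j\phi\in\hh$ for all $j$. The operator $T$ is
defined initially on the finite-particle vectors built from $\cal D$.

A sampling function $f\geq0$ will be called {\em flat} if the set
$I=\{f>0\}$ is a union of $k$ disjoint open intervals, finite or infinite,
if $w=-\ln f$ is smooth on $I$, and if at each end of each interval
\begin{equation}
w\to\infty\,,\qquad w'\neq0\,,\qquad \frac{w^{(j)}}{(w')^j}\to0
\quad\mbox{for all } j\geq2\,.
\label{eq:flat}
\end{equation}
Examples are the Gaussian, ${\rm sech}\,t$, the bump $\exp[-1/(1-t^2)]$ on
$|t|<1$, and any function which switches on and off like a smooth positive
multiple of $t^b\exp(-t^{-a})$ with $a>0$. No symmetry or analyticity is
assumed. The main result is the following.

\begin{quote}
{\em Let $f$ be flat, with $k$ intervals, and let $p$ be any positive odd
integer. Then $T$ is essentially self-adjoint, its spectrum has a finite
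greatest lower bound $-Q$, and the vacuum expectation value
$F(s)=\langle\e^{-s(T+Q)}\rangle$ satisfies}
\begin{equation}
\lim_{s\to\infty}\frac{s\,F'(s)}{F(s)}=-\frac{k}{24}\,.
\label{eq:main}
\end{equation}
\end{quote}

Equation~(\ref{eq:main}) gives $F(as)/F(s)\to a^{-\alpha}$ for all $a>0$, with
$\alpha=k/24$. Karamata's Tauberian theorem (Ref.~\cite{Feller}, Sec.~XIII.5)
states that if the Laplace transform of a measure on $[0,\infty)$ has this
property, then the measure of $[0,\epsilon]$ is asymptotic to
$F(1/\epsilon)/\Gamma(1+\alpha)$ as $\epsilon\to0$. Hence
\begin{equation}
{\rm Prob}\,(T\leq-Q+\epsilon)=\epsilon^{\alpha}\,{\cal L}(\epsilon)\,,
\qquad
\lim_{\epsilon\to0}\frac{{\cal L}(a\epsilon)}{{\cal L}(\epsilon)}=1
\quad\mbox{for all }a>0\,.
\label{eq:edge}
\end{equation}
The proof will show that the limit in Eq.~(\ref{eq:main}) is $k$ times a
constant which is independent of both $p$ and $f$. The constant will then be
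read off from Eq.~(\ref{eq:gamma}).

\section{Mode Functions}
\label{sec:modes}

\subsection{The mode equation}

Write $D=i\,d/dt$ and $\hat u(\omega)=(2\pi)^{-1/2}\int u\,\e^{i\omega t}dt$,
and define $(J_\pm u)(\omega)=\omega^{p/2}\,\hat u(\pm\omega)$ for $\omega>0$.
The smeared field is $\Phi(u)=a^\dagger(J_+u)+a(\overline{J_-u})$, and
\begin{equation}
\langle J_+u,J_+v\rangle-\langle J_-u,J_-v\rangle=\langle u,D^pv\rangle\,,
\qquad J_+\bar u=\overline{J_-u}\,.
\label{eq:ccr}
\end{equation}
With $g=\sqrt f$, the commutator of the field $g\Phi$ is therefore given by
the operator
\begin{equation}
\Delta=g\,D^p\,g\qquad\mbox{on}\qquad{\cal H}=L^2(I)\,.
\end{equation}
Fewster and Eveson~\cite{FE98} obtained a quantum inequality by splitting
$g\Phi$ according to the sign of the frequency. Here it will be split
according to the sign of $\Delta$. This operator is a direct sum over the
intervals, so in this section we consider only one of them.

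Choose $t_0$ in the interval and set $V=\int_{t_0}^tf^{-1/p}\,dt$. For $p=1$
this is Flanagan's coordinate~\cite{Flanagan}. By Eq.~(\ref{eq:flat}), all
derivatives of $\ln|w'|$ with respect to $w$ tend to zero at each end. Thus
$|w'|=\e^{o(w)}$, the functions $f$ and $g$ are of Schwartz class and vanish
to all orders at finite ends, and $V$ ranges over the whole line. Define
$t_\pm(y)$ by $V(t_\pm)=\pm p\,\e^{y/p}$. With a dot denoting $d/dy$, let
\begin{equation}
\ell_\pm=|\dot t_\pm|\,,\qquad \nu_\pm=\dot\ell_\pm/\ell_\pm\,,\qquad
\Lambda_\pm=(t_+-t_-)/\ell_\pm\,,
\end{equation}
so that $f(t_\pm)=\e^{-y}\ell_\pm^p$. At either end,
$R=dy/dw=p\,\e^{w/p}/|w'V|$ tends to one by l'H\^opital's rule. It satisfies
$\partial_w\ln R=(1-R)/p-\partial_w\ln|w'|$, so by induction its derivatives
tend to zero. Since $\nu_\pm=(1-1/R)/p$, we conclude that {\em $\nu_\pm$ and
all their derivatives tend to zero as $y\to\infty$}. In particular,
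$\ell_\pm(y+\sigma)/\ell_\pm(y)\to1$ for fixed $\sigma$. Hence
$\Lambda_\pm\to\infty$ and $\dot\Lambda_\pm/\Lambda_\pm\to0$.

Let $\kappa=f^{1/p}$. The unitary substitution $v=\kappa^{-1/2}\varphi(V)$,
for which $gv=\kappa^m\varphi$, gives
\begin{equation}
\Delta=i^p\,(\partial_V-m\varpi)(\partial_V-(m-1)\varpi)\cdots
(\partial_V+m\varpi)\,,\qquad \varpi=\partial_V\ln\kappa\,.
\label{eq:DeltaV}
\end{equation}
At $t_\pm(y)$ we have $\varpi=(p\,\nu_\pm(y)-1)/V$. Thus $\Delta$ differs from
$(i\partial_V)^p$ by terms of order at most $p-2$, with smooth coefficients
which are $O(V^{-2})$. It is self-adjoint on the Sobolev space $H^p$ in the
variable $V$, and the smooth functions of compact support are a core. It has
no kernel, as no nonzero polynomial divided by $g$ is square integrable.
Complex conjugation reverses its sign. Its spectral projections for the
positive and negative half-lines will be called $E_\pm$.

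We will study the eigenvalue equation for $u=gv$,
\begin{equation}
D^pu=\frac{\lambda}{f}\,u\,,\qquad\lambda=\e^{-y}\,,
\label{eq:mode}
\end{equation}
as $y\to\infty$. It has the conserved flux
${\cal J}[u]=\sum_{a+b=2m}\overline{D^au}\,D^bu$. A function of $y$ with values
in a Banach space will be called {\em steady} if it is continuously
differentiable for large $y$, has a limit, and has a derivative which tends
to zero. Sums and products of steady quantities are steady, and so are
inverses when the limit is invertible. The map $u(t)\to\overline{u(-t)}$
interchanges the two ends and preserves the sign of the frequency. Local
calculations are therefore needed only at the right end, where the subscript
$+$ will often be dropped.

\subsection{The far region}
\label{sec:far}

Put $x=\lambda^{1/p}V$ and $u=(f/\lambda)^{m/p}\varphi(x)$. The region
$t\geq t_+$ is $x\geq p$. Let $S^a$ be the space with norm
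$\max_{j\leq M}\sup_x(1+|x|)^{j-a}|\partial_x^jA|$, where $M$ is a fixed,
sufficiently large integer. By Eq.~(\ref{eq:DeltaV}),
\begin{equation}
(i\partial_x)^p\varphi+\sum_{j\leq p-2}\partial_x^j(c_j\varphi)=\varphi\,,
\end{equation}
where the $c_j$ are steady in $S^{-2}$. Their limits are the coefficients for
$\nu=0$, that is, for $f=\e^{-t}$.

For each $p$th root of unity $\zeta$ there is a solution
$\e^{-i\zeta x}A_\zeta(x)$, with $A_\zeta\to1$ as $x\to\infty$ and $A_\zeta$
steady in $S^0$. This is a version with a parameter of Levinson's
theorem~\cite{CL}. To prove it, multiply the $c_j$ by a cutoff $\theta(x/x_0)$
which vanishes for $x<x_0$ and equals one for $x>2x_0$, and work on the whole
line. We have
\begin{equation}
(i\partial+\zeta)^p-1=i\partial\prod_{\zeta'\neq\zeta}
(i\partial+\zeta-\zeta')\,.
\end{equation}
Because $p$ is odd, distinct roots have distinct imaginary parts. For
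$j\leq p-2$, the operator
$(\partial-i\zeta)^j\prod_{\zeta'\neq\zeta}(i\partial+\zeta-\zeta')^{-1}$ is
therefore convolution with an exponentially decaying kernel $k_j$. It
suffices to solve
\begin{equation}
A_\zeta(x)=1-i\int_x^\infty\sum_j k_j*(\theta\,c_jA_\zeta)\,dx'\,.
\end{equation}
The function $\theta c_j$ has norm $O(x_0^{-1/2})$ in $S^{-3/2}$, the
convolution is bounded on that space, and the integral maps it into $S^0$.
For large $x_0$ the equation is thus a steady linear contraction, and its
solution is steady. The original differential equation continues this solution
steadily from $2x_0$ down to $p$.

These $p$ solutions form a basis. A solution will be called {\em admissible}
at this end if it contains no exponentially growing term. The admissible
solutions form a space of dimension $m+1$, spanned by the oscillating solution
with $\zeta=1$ and $m$ decaying ones. Each has the form
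$\varphi=\e^{-ix}A(x)$ with $A\in S^0$.

\subsection{An explicit example}
\label{sec:example}

The limiting case $f=\e^{-t}$ can be solved exactly. With $\tau=t-y$, the
equation is
\begin{equation}
(i\partial_\tau)^p\,U=\e^\tau\,U\,.
\label{eq:model}
\end{equation}
As $\tau\to-\infty$, each solution equals a polynomial $P_U$ of degree at most
$2m$, up to terms of order $|\tau|^{2m}\e^\tau$. Suppose that $U$ is admissible
and that $P_U$ has degree at most $m$, with term of degree $m$ equal to
$C\,(-\tau)^m/m!$. We will show that
\begin{equation}
\tilde U(z)\equiv\int U(\tau)\,\e^{z\tau}\,d\tau=C\,H(z)\,,\qquad
H(z)=\e^{-i\pi z/2}\,\frac{\Gamma(z)^{m+1}}{\Gamma(1-z)^m}\,.
\label{eq:mellin}
\end{equation}
The integral is defined for $0<{\rm Re}\,z<2$, as an oscillatory integral at
$\tau=+\infty$. Integration by parts against $\e^{-ix}$ shows that it grows at
most polynomially in ${\rm Im}\,z$. Subtracting $P_U$ on $\tau<0$ continues it,
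with the same growth, to ${\rm Re}\,z>-1$. The only singularity is a pole at
the origin, with leading term $Cz^{-m-1}$. Equation~(\ref{eq:model}) gives
$\tilde U(z+1)=(-iz)^p\,\tilde U(z)$, and $H$ obeys the same relation. Since
$H$ has no zeros for $|{\rm Re}\,z|<1$, the ratio $\tilde U/H$ extends to an
entire function of period one. By Stirling's formula it is bounded on
$|{\rm Re}\,z|\leq1/2$ by a polynomial times $\e^{\pi|{\rm Im}\,z|}$. Its
Fourier series then has only a constant term, and the pole shows that the
constant is $C$.

In particular, $U=0$ if $C=0$. Counting dimensions, we see that {\em the
coefficients of $\tau^m,\ldots,\tau^{2m}$ in $P_U$ may be chosen freely, and
determine an admissible solution uniquely}. From now on, $U$ will denote the
solution in Eq.~(\ref{eq:mellin}) with $C=1$. Its Fourier transform is
$H(i\omega)/\sqrt{2\pi}$. The identities
$|\Gamma(i\omega)|^2=\pi/(\omega\sinh\pi\omega)$ and
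$|\Gamma(1-i\omega)|=|\omega\,\Gamma(i\omega)|$ give
\begin{equation}
|\omega|^p\,|\hat U(\omega)|^2=
\begin{cases}1+n\,,&\omega>0\,,\\ n\,,&\omega<0\,,\end{cases}
\qquad
\overline{\hat U(-\omega)}=\e^{-\pi\omega}\,\hat U(\omega)\,,\qquad
n=\frac{1}{\e^{2\pi|\omega|}-1}\,.
\label{eq:planck}
\end{equation}
For $p=1$ this is the familiar Planck spectrum produced by an exponential
redshift~\cite{Hawking}. The important point is that it is the same for every
$p$.

\subsection{Matching the two ends}
\label{sec:match}

Return to a general flat function. In the local coordinate
$\tau=(t-t_+)/\ell$, Eq.~(\ref{eq:mode}) is $(i\partial_\tau)^pu=Wu$, with
$W=f(t_+)/f(t)$. Let $\tau_0$ be the coordinate of $t_0$. For all $a$ and $b$,
\begin{equation}
\sup_{\tau_0\leq\tau\leq1}(1+|\tau|)^b\left(|\partial_\tau^a(W-\e^\tau)|
+|\partial_\tau^a\partial_yW|\right)\to0\,.
\label{eq:W}
\end{equation}
Indeed, $\partial_\tau^a\ln W=\ell^aw^{(a)}(t)$ for $a\geq1$, and
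$\partial_y\ln W=(1+\nu\tau)\,\ell\,w'(t)-\ell\,w'(t_+)$. As
$\ell\,w'(t_+)=1/R\to1$, Eq.~(\ref{eq:flat}) gives convergence on every
bounded range of $\tau$. Next, given $\delta>0$, let $|\nu|\leq\delta$ beyond
$y_1$. At $t=t_+(y-\sigma)$, with $0\leq\sigma\leq y-y_1$, we have
\begin{equation}
|\tau|\leq\sigma\,\e^{\delta\sigma}\,,\qquad
W\leq\e^{-(1-p\delta)\sigma}\,,\qquad
\ell^aw^{(a)}(t)=O(\e^{a\delta\sigma})\,.
\end{equation}
On the fixed interval $t_0\leq t\leq t_+(y_1)$ the same bounds hold, up to
constants, with $\sigma$ replaced by $y$. Since $\delta$ is arbitrary, the
supremum in Eq.~(\ref{eq:W}) is bounded for every $b$, and hence tends to zero
for every $b$.

Let $P$ be the Taylor polynomial of $u$ at $t_0$, of degree $2m$. Regard
$\tilde P=\ell^{-m}P$ and $\tilde r=\ell^{-m}(u-P)$ as functions of $\tau$.
Then
\begin{equation}
\tilde r(\tau)=\frac{(-i)^p}{(2m)!}\int_{\tau_0}^\tau(\tau-\tau')^{2m}\,
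W(\tau')\,[\tilde P(\tau')+\tilde r(\tau')]\,d\tau'\,.
\label{eq:volterra}
\end{equation}
For $\tau\leq1$, the kernel is bounded by a multiple of $(1+|\tau'|)^{2m}W$,
whose integral is bounded in $y$. The iteration series therefore converges
uniformly, and the same is true for the equation differentiated in $y$. The
moving lower limit contributes less than any power of $1/|\tau_0|$, since
$\dot\tau_0=-1-\nu\tau_0$. Consequently, if the coefficients of $\tilde P$ are
steady, then $\tilde r$ tends to the corresponding remainder for
Eq.~(\ref{eq:model}), and $\partial_y\tilde r$ tends to zero. Both limits hold
in all of the weighted norms of Eq.~(\ref{eq:W}).

In particular, the matrix which takes $\tilde P$ to the Cauchy data at
$\tau=0$ is steady, with an invertible limit. By Sec.~\ref{sec:far}, the
$\tilde P$ which give admissible solutions are spanned by $m+1$ steady vectors
with independent limits. By Sec.~\ref{sec:example}, admissibility then
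expresses the $m$ lowest coefficients of $\tilde P$ as steady linear functions
of the $m+1$ highest.

To impose this condition at both ends, use the basis
\begin{equation}
e_j=\frac{(t_+-t)^{m-j}\,(t-t_-)^{m+j}}{m!\,(t_+-t_-)^m}\,,
\qquad -m\leq j\leq m\,,
\end{equation}
and write
\begin{equation}
P=\gamma\Bigl[\mu_0\,e_0+\sum_{j=1}^m\bigl(\Lambda_+^{-j}\mu_j^+\,e_j
+\Lambda_-^{-j}\mu_j^-\,e_{-j}\bigr)\Bigr]\,.
\label{eq:P}
\end{equation}
At the right end,
\begin{equation}
\ell^{-m}\Lambda_+^{-j}\,e_j
=\frac{1}{m!}\,(-\tau)^{m-j}\,(1+\tau/\Lambda_+)^{m+j}\,,
\label{eq:basis}
\end{equation}
which is a steady basis tending to $(-\tau)^{m-j}/m!$. The admissibility
conditions thus take the form
\begin{equation}
\mu^\pm=M_\pm\bigl(\mu_0,\;(\Lambda_+\Lambda_-)^{-1}\mu_1^\mp,\;\ldots,\;
(\Lambda_+\Lambda_-)^{-m}\mu_m^\mp\bigr)\,,
\end{equation}
with steady $m\times(m+1)$ matrices $M_\pm$. For large $y$ they have a unique
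solution for each $\mu_0$. We take $\mu_0=1$, and the $\mu_j^\pm$ are then
steady.

The flux is ${\cal J}[u]={\cal J}[P]$, and the latter is independent of $t$.
Evaluating it at $t_+$ and at $t_-$ shows that it pairs $e_j$ only with
$e_{-j}$, through constants independent of $y$, and that ${\cal J}[e_0]=1$.
Choose $\gamma>0$ so that the flux is one. Then
\begin{equation}
\gamma-1=O\bigl((\Lambda_+\Lambda_-)^{-1}\bigr)\,,\qquad
\dot\gamma=O\bigl((\Lambda_+\Lambda_-)^{-1}\bigr)\,.
\label{eq:norm}
\end{equation}
We have shown that for $y\geq y_0$, with $y_0$ large, the solutions admissible
at both ends are the multiples of one function $u_y$ of unit flux. Its
polynomial $\tilde P$ tends to $P_U$. With $U_+(\tau)=U(\tau)$ and
$U_-(\tau)=\overline{U(-\tau)}$, it follows that
\begin{equation}
\ell_\pm(y)^{-m}\,u_{y+\sigma}\bigl(t_\pm(y)+\ell_\pm(y)\,\tau\bigr)\to
U_\pm(\tau\mp\sigma)\,,
\label{eq:local}
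\end{equation}
uniformly for bounded $\sigma$ and $\tau$.

\subsection{Negative frequency parts}

Define $\beta(y)=(2\pi)^{-1/2}J_-u_y$. Fourier integrals are understood with a
smooth cutoff $\theta(V/V_0)$, where $V_0\to\infty$. This cutoff is independent
of $y$ and bounded in $S^0$, and the estimates below are uniform in $V_0$.
This justifies differentiation and integration in $y$ under $J_-$. Introduce
the unitary operators
\begin{equation}
({\cal U}_\pm(y)\,\psi)(\omega)=\ell_\pm^{1/2}\,\e^{-i\omega t_\pm}\,
\psi(\ell_\pm\omega)
\end{equation}
on $\hh$. They satisfy
$J_-[\ell_\pm^m\,v((t-t_\pm)/\ell_\pm)]={\cal U}_\pm J_-v$. The main estimate
of this section is
\begin{equation}
\dot\beta(y)=\frac{1}{\sqrt{2\pi}}\left[-\,{\cal U}_+(y)\,J_-U_+'
+{\cal U}_-(y)\,J_-U_-'\right]+o(1)\qquad\mbox{in }\hh\,.
\label{eq:betadot}
\end{equation}
In particular, $\beta$ is Lipschitz on $[y_0,\infty)$.

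Let $\eta(\tau)$ be smooth, equal to one for $\tau\leq0$ and to zero for
$\tau\geq1$. Put $\eta_\pm=\eta(\pm(t-t_\pm)/\ell_\pm)$, and let $r_\pm$ be the
parts of $u_y-P$ on the two sides of $t_0$. With derivatives taken at fixed $t$,
\begin{equation}
\partial_yu_y=\sum_\pm(1-\eta_\pm)\,\partial_yu_y
+\sum_\pm\eta_\pm\,\partial_yr_\pm+\eta_+\eta_-\,\partial_yP\,.
\label{eq:split}
\end{equation}
We treat the three kinds of term in turn.

For the first, let $K=dx/d\tau=W^{1/p}$. By Sec.~\ref{sec:far},
\begin{equation}
(1-\eta_+)\,\partial_yu_y=\ell^mK^{-m}(1-\eta)
\Bigl(\frac mp\,\varphi-\frac xp\,\partial_x\varphi+\partial_y\varphi\Bigr)
=\ell^mK^{-m}\,\e^{-ix}\,B_y(x)\,,
\end{equation}
where $B_y$ is bounded in $S^1$ (with $M$ reduced by one) and converges with
its derivatives. The negative frequency transform in the variable $\tau$ is
proportional to
\begin{equation}
\int K^{-m-1}\,B_y\;\e^{-i(x+\omega\tau)}\,dx\,,\qquad\omega>0\,.
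\end{equation}
Here $K=(x/p)\,\ell(y)/\ell(y+p\ln(x/p))$. For large $y$ it lies between
constant multiples of $x^{1/2}$ and $x^{3/2}$, and
$\partial_x^jK=O(x^{-j}K)$. The phase has derivative $1+\omega/K$, so each
integration by parts gains a factor of order
\begin{equation}
[x\,(1+\omega/K)]^{-1}=O\bigl(x^{-1/4}\,(1+\omega)^{-1/2}\bigr)\,.
\end{equation}
By dominated convergence, this term contributes
$-\,{\cal U}_+J_-[(1-\eta)U']+o(1)$ to $J_-\partial_yu_y$. The same argument
applied to $u_y$ shows that $\beta(y)\in\hh$.

For the other terms we use the Schwarz inequality in the form
\begin{equation}
\|J_-v\|^2\leq\|v^{(m)}\|_2\,\|v^{(m+1)}\|_2\,.
\label{eq:interp}
\end{equation}
The function $\partial_yr_+$ vanishes to order $p\geq m+1$ at $t_0$, and
\begin{equation}
\ell^{-m}\partial_yr_+=[\partial_y+m\nu-(1+\nu\tau)\partial_\tau]\,\tilde r\,.
\end{equation}
By the limits found from Eq.~(\ref{eq:volterra}), the second term therefore
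contributes $-\,{\cal U}_+J_-[\eta\,(U-P_U)']+o(1)$.

For the last term, direct differentiation gives
\begin{equation}
\partial_ye_j=\Lambda_+^{-1}[(m-j)\,e_{j+1}-j\,e_j]
+\Lambda_-^{-1}[(m+j)\,e_{j-1}+j\,e_j]\,.
\end{equation}
Hence $\partial_yP$ has the form of the bracket in Eq.~(\ref{eq:P}), with new
coefficients. By Eq.~(\ref{eq:norm}), that of $e_0$ is
$O((\Lambda_+\Lambda_-)^{-1})$. Each $\mu_j^\pm$ is replaced by
$(m-j+1)\,\mu_{j-1}^\pm+o(1)$, where $\mu_0^\pm=1$.
Equation~(\ref{eq:interp}) gives
$\|J_-(\eta_+\eta_-e_0)\|^2=O((\Lambda_++\Lambda_-)^{1/2})$, so the $e_0$ term
tends to zero.

For $j\geq1$, cut the function $\Lambda_+^{-j}\eta_+\eta_-e_j$ at $t_-$, where
it vanishes to order at least $m+1$. The piece on the left has a transform of
norm $O((\Lambda_+\Lambda_-)^{-j})$. By Eq.~(\ref{eq:basis}), the piece on the
right differs, in local units, from $\eta\,(-\tau)^{m-j}/m!$ by a function
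whose derivatives of orders $m$ and $m+1$ are $O(1/\Lambda_+)$ on
$[-\Lambda_+,1]$ and zero elsewhere. The transform of this difference tends to
zero by Eq.~(\ref{eq:interp}). Summing over $j\geq1$, we obtain
$-\,{\cal U}_+J_-[\eta\,P_U']+o(1)$. The three contributions add up to
$-\,{\cal U}_+J_-U'$. The left end is the mirror image, and
Eq.~(\ref{eq:betadot}) follows.

\subsection{Expansion in modes}

The operator $(1+V^2)^{-1/2}(\Delta+i)^{-1}$ is Hilbert-Schmidt. The
generalized eigenfunction theorem (Ref.~\cite{Ber}, Ch.~V) then states that
$\Delta$ is diagonalized, with respect to some measure $d\varrho(\lambda)$, by
solutions $\varphi$ of the eigenvalue equation with
$(1+V^2)^{-1/2}\varphi\in L^2$. For $0<\lambda<\lambda_0=\e^{-y_0}$ these are
multiples of $\varphi_\lambda=\kappa^{-m}u_y$, so the spectrum there is simple.
As $V\to+\infty$, $\varphi_\lambda$ approaches
$c(\lambda)\exp(-i\lambda^{1/p}V)$, locally uniformly in $\lambda$. The flux
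condition gives $|c|^2=d\lambda^{1/p}/d\lambda$.

To find $\varrho$, translate a test function $\theta(V)$ to $+\infty$. The
translates of $\Delta$ converge to $(i\partial_V)^p$ in the strong resolvent
sense. For any continuous $\psi$ with compact support in $(0,\lambda_0)$, the
expectation value of $\psi(\Delta)$ therefore has the limit
\begin{equation}
2\pi\int\psi(\lambda)\,|c|^2\,|\hat\theta(\lambda^{1/p})|^2\,d\varrho(\lambda)
=\int\psi(\omega^p)\,|\hat\theta(\omega)|^2\,d\omega\,.
\end{equation}
Hence $d\varrho=d\lambda/2\pi$. Now include the negative eigenvalues and all
$k$ intervals. The subspace $|\Delta|<\lambda_0$ of $\cal H$ is identified with
$L^2((y_0,\infty);\mathbb C^{2k})$, in such a way that $\Delta=\pm\e^{-y}$ on
the components $\phi_\pm$. For bounded $\phi$ of compact support in $y$,
\begin{equation}
g\,|\Delta|^{-1/2}\phi=\frac{1}{\sqrt{2\pi}}\sum_{\rm intervals}
\int\bigl[\phi_+(y)\,u_y+\phi_-(y)\,\bar u_y\bigr]\,dy\,.
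\label{eq:expansion}
\end{equation}

\section{The Generating Function}
\label{sec:gen}

\subsection{Self-adjointness}

Let $G_\pm=J_\pm\,g$, with formal adjoints $G_\pm^\dagger$ defined on $\cal D$.
These adjoints take values in $\Dom\Delta$, because $g$ is a Schwartz function.
We have
\begin{equation}
T=\int\!\!\int\Bigl[A\,a^\dagger_\omega a_{\omega'}
+\tfrac12B\,a^\dagger_\omega a^\dagger_{\omega'}
+\tfrac12\bar B\,a_\omega a_{\omega'}\Bigr]\,d\omega\,d\omega'\,,
\end{equation}
where $A=G_+G_+^\dagger$ and $B=G_+G_-^\dagger$ have the kernels
$(2\pi)^{-1/2}(\omega\omega')^{p/2}\hat f(\omega\mp\omega')$, respectively. The
operators $B$ and $BG_-$ are Hilbert-Schmidt. The operator
$\Theta=G_-^\dagger B^*G_+$ is of trace class, because the restriction of
$(\omega\omega')^p\hat f(\omega+\omega')$ to the positive quadrant is also the
restriction of a Schwartz kernel.

Put $C_\pm=G_\pm^\dagger G_\pm$, so that $\Delta=C_+-C_-$. For smooth $v$ of
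compact support in $I$ we have
$\langle C_-v,C_+v\rangle=\langle v,\Theta v\rangle$, and hence
\begin{equation}
\|C_+v\|^2+\|C_-v\|^2=\|\Delta v\|^2+2\,{\rm Re}\,\langle v,\Theta v\rangle\,,
\qquad
{\rm Re}\,\langle C_-v,\Delta v\rangle\leq{\rm Re}\,\langle v,\Theta v\rangle\,.
\label{eq:C}
\end{equation}
The first relation extends $C_\pm$ and $G_\pm$ continuously to $\Dom\Delta$.
Let $E$ be the spectral projection of $\Delta$ for a compact subset of
$(0,\infty)$, and let $C=EC_-E$. The second relation says that
$C\Delta+\Delta C\leq E(\Theta+\Theta^*)E$. Multiply on both sides by
$\e^{-\sigma\Delta}E$ and integrate over $\sigma>0$. This gives
$\tr(\Delta C)\leq\|\Theta\|_1$, so $G_-E_+|\Delta|^{1/2}$ is Hilbert-Schmidt.
By Eq.~(\ref{eq:expansion}), the squared Hilbert-Schmidt norm of $G_-$ on the
subspace $0<\Delta<\lambda_0$ is $\sum\int\e^{-y}\|\beta(y)\|^2dy$. This is
finite because $\beta$ is Lipschitz. Using Eq.~(\ref{eq:ccr}) and complex
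conjugation, we conclude that
\begin{equation}
G_\mp E_\pm(1+|\Delta|)^{1/2}\ \mbox{ is Hilbert-Schmidt,}\qquad
G_\pm(1+|\Delta|)^{-1/2}\ \mbox{ is bounded.}
\label{eq:HS}
\end{equation}
We define $Q=\|G_-E_+\|_{\rm HS}^2$. It will be seen in Sec.~\ref{sec:exp}
that $-Q$ is the bottom of the spectrum of $T$.

Next we show that $A$ is essentially self-adjoint on $\cal D$. Let
${\cal S}\subset{\cal H}$ be the Schwartz space in the variable $V$. The
operators $\Delta\pm i$ map $\cal S$ onto itself, because conjugation by a
weight $(1+\delta^2V^2)^j$ changes $\Delta$ by a relatively small operator when
$\delta$ is small. Also, $\kappa^{\pm1}$ are polynomially bounded in $V$, so
$G_\pm{\cal S}\subset{\cal D}$. On $\cal S$ we have $G_+\Delta=AG_+-BG_-$. If
$A^*\phi=i\phi$, it follows that
\begin{equation}
\langle\phi,G_+(\Delta+i)v\rangle=-\langle\phi,BG_-v\rangle\,,
\qquad v\in{\cal S}\,.
\end{equation}
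As $BG_-$ is bounded, there is a $\psi\in\Dom\Delta$ with
$\langle\phi,G_+v\rangle=\langle\psi,v\rangle$ for $v\in\cal S$, and hence for
all $v\in\Dom\Delta$. Taking $v\in G_+^\dagger{\cal D}$ gives $G_+\psi=i\phi$.
Taking $v=\psi$ then gives $\|\psi\|^2=i\|\phi\|^2$, so $\phi=0$. The
eigenvalue $-i$ is excluded in the same way.

The passage from $A$ to $T$ is standard; see Sanders~\cite{Sanders} for a
general result of this type. Suppose that $T^*\Psi=\pm i\Psi$. The number
conserving part of $T$ is essentially self-adjoint in each $j$-particle space,
and the other parts have norm $O(j)$ there. Pair the equation with
$\sum_{l\leq j}\Psi_l$, where $\Psi_l$ is the $l$-particle component, and take
the imaginary part. This gives
\begin{equation}
\sum_{l\leq j}\|\Psi_l\|^2\leq{\rm const}\cdot j
\sum_{l=j-1}^{j+2}\|\Psi_l\|^2\,.
\end{equation}
Since $\sum1/j$ diverges, $\Psi=0$. Thus $T$ is essentially self-adjoint.

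\subsection{A trace formula}

On $\Dom|\Delta|^{-1/2}$, define $\sfa=G_+|\Delta|^{-1/2}$ and
$\sfb=G_-|\Delta|^{-1/2}$. With $\Sigma=E_+-E_-$, Eq.~(\ref{eq:ccr}) becomes
\begin{equation}
\langle\sfa\phi',\sfa\phi\rangle-\langle\sfb\phi',\sfb\phi\rangle
=\langle\phi',\Sigma\phi\rangle\,.
\label{eq:bog}
\end{equation}
We now approximate $T+Q$ by finitely many oscillators. Let $\Delta_j$ be an odd
step function of $\Delta$ with $\|\Delta_j/\Delta-1\|\leq1/j$. Choose finitely
many orthonormal eigenvectors $\chi_a$ of $\Delta_j$, with eigenvalues
$\lambda_a>0$. Take enough of them that the projection $\Pi_j$ onto the span of
the $\chi_a$ and $\bar\chi_a$ tends strongly to one as $j\to\infty$. By
Eq.~(\ref{eq:bog}), the $c_a^\dagger=\Phi(g|\Delta|^{-1/2}\chi_a)$ are
canonical creation operators. Put
\begin{equation}
H_j=\sum_a\lambda_a\,c_a^\dagger c_a\,,\qquad
K_j=(\Delta_j/\Delta)^{1/2}\,\Pi_j\,(\Delta_j/\Delta)^{1/2}\,.
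\end{equation}
When $H_j$ is normal ordered, $A$ is replaced by $G_+K_jG_+^\dagger$, and $B$
by $G_+E_+K_jG_-^\dagger$ plus its transpose. There is also the constant
$\tr(G_-E_+K_jG_-^\dagger)$. The operators
$(1+|\Delta|)^{1/2}K_j(1+|\Delta|)^{-1/2}$ and their adjoints are uniformly
bounded and tend strongly to one. By Eq.~(\ref{eq:HS}), the three expressions
converge to $A$ on $\cal D$, to $B$ in Hilbert-Schmidt norm, and to $Q$. Thus
$H_j\to T+Q$ on a core, and hence in the strong resolvent sense
(Ref.~\cite{RS}, Theorem~VIII.25). It follows that $T+Q\geq0$, and that
$F_j(s)=\langle\e^{-sH_j}\rangle$ and $F_j'(s)$ converge to $F(s)$ and $F'(s)$.

The operator $\e^{-s\lambda c^\dagger c}$ has Weyl symbol
$(1+\vartheta)\exp(-2\vartheta|z|^2)$, where $\vartheta=\tanh(s\lambda/2)$. The
vacuum Wigner function of the $c_a^\dagger$ and $c_a$ is Gaussian, with
covariance $X/2$, where $X$ is the compression of $\sfa^*\sfa+\sfb^*\sfb$ to
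the range of $\Pi_j$. The Gaussian integral gives, on that range,
\begin{equation}
F_j(s)^{-2}=\det\frac{1+\vartheta X}{1+\vartheta}=\det(1+h_jY)\,,\qquad
h_j=1-\e^{-s|\Delta_j|}\,.
\end{equation}
Here $Y=(X-1)/2\geq-1/2$ is the compression of $\sfb^*\sfb-E_-$. Therefore
\begin{equation}
-2\,\frac{F_j'}{F_j}=\tr\Bigl\{|\Delta_j|\,\e^{-s|\Delta_j|}
\bigl[Y-Yh_j^{1/2}(1+h_j^{1/2}Yh_j^{1/2})^{-1}h_j^{1/2}Y\bigr]\Bigr\}\,.
\end{equation}
By conjugation symmetry, the subspaces $E_+$ and $E_-$ contribute equally to
the trace. We keep the former and let $j\to\infty$, with the result
\begin{equation}
-\frac{F'(s)}{F(s)}=\bigl\|\,\Xi_s^{1/2}\,G_-E_+\,\e^{-s|\Delta|/2}
\bigr\|_{\rm HS}^2\,,\qquad
\Xi_s=1-Z\,(1-hE_-+Z^*Z)^{-1}Z^*\,,
\label{eq:trace}
\end{equation}
where $h=1-\e^{-s|\Delta|}$ and $Z=\sfb\,h^{1/2}$. The limit is justified by
Eq.~(\ref{eq:HS}): the outer factors converge in Hilbert-Schmidt norm, the
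approximations to $Z$ and $Z^*$ converge boundedly and strongly, and the
operator being inverted is always at least $1/2$.

Completing the square gives a variational form of $\Xi_s$,
\begin{equation}
\langle\psi,\Xi_s\psi\rangle=\min_{\xi\in h^{1/2}{\cal H}}
\Bigl\{\|\psi-\sfb\,\xi\|^2+\langle\xi,q\,\xi\rangle\Bigr\}\,,\qquad
q=h^{-1}-E_-\geq0\,.
\label{eq:var}
\end{equation}
In particular, $0\leq\Xi_s\leq1$. Note that
$h^{1/2}{\cal H}=\Dom|\Delta|^{-1/2}$.

\section{The Exponent}
\label{sec:exp}

Put $s=\e^L$ and $y=L+\sigma$. For a function $\zeta(\sigma)$ of compact
support, with values in $\mathbb C^{2k}$, let $\zeta^L\in\cal H$ be the vector
with components $\zeta(y-L)$. On such vectors,
$h=1-\exp(-\e^{-\sigma})$ and $q$ are fixed functions of $\sigma$. We will show
that $\sfb$ also has a limit, and then that Eq.~(\ref{eq:trace}) has one.

\subsection{Wave packets}

Let $\cal C$ be the space of derivatives of functions in
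$C_0^\infty(\mathbb R;\mathbb C^{2k})$. With $n$ as in Eq.~(\ref{eq:planck}),
define
\begin{equation}
\sfb_\infty\zeta=\sqrt n\;\hat\zeta_++\sqrt{1+n}\;\hat\zeta_-\,,\qquad
\sfa_\infty\zeta=\sqrt{1+n}\;\hat\zeta_++\sqrt n\;\hat\zeta_-\,,
\end{equation}
as functions of $\omega\in\mathbb R$. We claim that for $\zeta\in\cal C$,
\begin{equation}
\|\sfb\,\zeta^L\|\to\|\sfb_\infty\zeta\|\,,\qquad
\|\sfa\,\zeta^L\|\to\|\sfa_\infty\zeta\|\,.
\label{eq:packets}
\end{equation}
For one interval and one component $\chi$ of $\zeta$, put
\begin{equation}
u^L_\chi=\frac{1}{\sqrt{2\pi}}\int\chi(\sigma)\,u_{L+\sigma}\,d\sigma\,,\qquad
U_{\pm,\chi}(\tau)=\frac{1}{\sqrt{2\pi}}\int\chi(\sigma)\,
U_\pm(\tau\mp\sigma)\,d\sigma\,.
\end{equation}
Integrate by parts in $\sigma$ and use Eq.~(\ref{eq:betadot}). Since
${\cal U}_\pm(L)^{-1}{\cal U}_\pm(L+\sigma)\to\e^{\mp i\omega\sigma}$ strongly,
we obtain
\begin{equation}
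J_-u^L_\chi=\sum_\pm{\cal U}_\pm(L)\,J_-U_{\pm,\chi}+o(1)\,.
\label{eq:strong}
\end{equation}
Contributions from different ends, of the same or of different intervals, are
asymptotically orthogonal. This is because any bounded ranges of their local
coordinates are disjoint for large $L$. The Fourier transform of
$U_{\pm,\chi}$ is $\hat U_\pm(\omega)\,\hat\chi(\pm\omega)$, so
Eq.~(\ref{eq:planck}) gives
$\|J_-u^L_\chi\|^2\to\int n\,|\hat\chi|^2\,d\omega$.

Equation~(\ref{eq:strong}) also holds with $u^L_\chi$ and $U_{\pm,\chi}$
replaced by their complex conjugates. To see this, note from
Eq.~(\ref{eq:bog}) that
$\|J_-\overline{u^L_\chi}\|^2\to\int(1+n)|\hat\chi|^2d\omega$, which is the
squared norm of the proposed limit. It is thus enough to check weak convergence
at each end. For a test function $v$ of the local coordinate, scaled by
$\ell_\pm^m$,
\begin{equation}
\langle J_-v,J_-\overline{u^L_\chi}\rangle
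=\langle J_+v,\overline{J_-u^L_\chi}\rangle
-\langle D^pv,\overline{u^L_\chi}\rangle\,.
\end{equation}
The two terms converge by Eqs.~(\ref{eq:strong}) and (\ref{eq:local}). The
limit functions obey the same identity, as $\omega^p$ cancels the pole of
$\hat U$ at the origin. The vectors $J_-v$ are dense in $\hh$, so weak
convergence follows.

Now combine the two cases by means of Eqs.~(\ref{eq:expansion}) and
(\ref{eq:planck}). The right ends contribute to $\|\sfb\,\zeta^L\|^2$ the
integral of $n\,|\hat\zeta_++\e^{\pi|\omega|}\hat\zeta_-|^2$ over $\omega<0$,
and the left ends contribute the integral over $\omega>0$. This proves the
first limit in Eq.~(\ref{eq:packets}). The second follows from
Eq.~(\ref{eq:bog}).

\subsection{Convergence of the minimum}

Let $\chi$ be continuous with compact support, and let $\chi_-=0$. By
Eq.~(\ref{eq:var}),
\begin{equation}
{\cal E}_L(\chi)\equiv\|\Xi_s^{1/2}\,\sfb\,\chi^L\|^2=\min_\phi
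\Bigl\{\|\sfb\phi\|^2+\langle\chi^L-\phi,\,q\,(\chi^L-\phi)\rangle\Bigr\}\,.
\label{eq:EL}
\end{equation}
We will show that ${\cal E}_L(\chi)$ converges to
\begin{equation}
{\cal E}_\infty(\chi)=\inf_{\phi\in L^2(\mathbb R;\mathbb C^{2k})}
\Bigl\{\|\sfb_\infty\phi\|^2+\langle\chi-\phi,\,q\,(\chi-\phi)\rangle\Bigr\}\,.
\label{eq:Einf}
\end{equation}
The argument follows the usual pattern of Mosco convergence~\cite{Mosco}, with
separate upper and lower bounds.

For the upper bound, Eq.~(\ref{eq:packets}) lets us use any $\phi\in\cal C$ as
a trial function, so we need to know that $\cal C$ suffices in
Eq.~(\ref{eq:Einf}). We have $q\leq1+\e^\sigma$, and $q\sim\e^\sigma$ as
$\sigma\to+\infty$. Thus it is enough to show that $\cal C$ is dense in the
space with squared norm
\begin{equation}
\|\sfb_\infty\phi\|^2+\int(1+\e^\sigma)\,|\phi|^2\,d\sigma\,.
\label{eq:graph}
\end{equation}
Let $\theta\geq0$ be smooth, with unit integral and support in $(-2,-1)$, and
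let $\theta_a(\sigma)=\theta(\sigma/a)/a$. As $a\to\infty$, $\theta_a*\phi$
tends to zero in this norm. For the terms without $\e^\sigma$ this is dominated
convergence in $\omega$. For the remaining term it follows from
$\int\theta_a\,\e^{\sigma/2}d\sigma\leq\e^{-a/2}$. Next, $\phi-\theta_a*\phi$
is the derivative of the convolution of $\phi$ with a bounded function of
compact support. That convolution lies in the Sobolev space $H^1$ with weight
$1+\e^\sigma$, where $C_0^\infty$ is dense. Since
$\omega^2(1+n)=O(1+\omega^2)$, this $H^1$ norm controls the norm
(\ref{eq:graph}) of the derivative. Hence $\cal C$ is dense, and
$\limsup{\cal E}_L\leq{\cal E}_\infty$.

For the lower bound, let $\phi_L$ be the minimizer in Eq.~(\ref{eq:EL}). Using
Eq.~(\ref{eq:bog}), $h\leq1$ and $\chi_-=0$, we find
\begin{equation}
\langle\chi,q\,\chi\rangle\geq{\cal E}_L(\chi)\geq
\tfrac12\left(\|\sfa\phi_L\|^2+\|\sfb\phi_L\|^2-\|\phi_L\|^2\right)
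+\|\chi^L-\phi_L\|^2\,.
\end{equation}
Thus $\|\phi_L\|$ and $\|\sfa\phi_L\|$ are bounded. Restrict $\phi_L$ to
$y>y_0$ and regard it as a function of $\sigma$. Along a subsequence on which
${\cal E}_L$ tends to its lower limit, we may assume that it converges weakly
to some $\phi\in L^2$. The term containing $q$ is weakly lower semicontinuous.
For the other term, take $\zeta\in\cal C$ and use Eq.~(\ref{eq:bog}) again:
\begin{eqnarray}
\|\sfb\phi_L\|^2&\geq&2\,{\rm Re}\,\langle\sfb\,\zeta^L,\sfb\phi_L\rangle
-\|\sfb\,\zeta^L\|^2\nonumber\\
&\geq&-2\,{\rm Re}\,\langle\zeta^L,\Sigma\phi_L\rangle-\|\sfb\,\zeta^L\|^2
-C\,\|\sfa\,\zeta^L\|\,.
\end{eqnarray}
By Eq.~(\ref{eq:packets}),
\begin{equation}
\liminf\|\sfb\phi_L\|^2\geq-2\,{\rm Re}\,\langle\zeta,\Sigma\phi\rangle
-\|\sfb_\infty\zeta\|^2-C\,\|\sfa_\infty\zeta\|\,.
\label{eq:dual}
\end{equation}
This extends by continuity to the derivative $\zeta$ of any $H^1$ function.
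Let $\psi(\omega)$ be smooth, with compact support away from the origin, and
choose $\hat\zeta_+=-\sqrt n\,\psi$ and $\hat\zeta_-=\sqrt{1+n}\,\psi$. Then
$\sfa_\infty\zeta=0$ and $\sfb_\infty\zeta=\psi$, and the right side of
Eq.~(\ref{eq:dual}) is
$2\,{\rm Re}\,\langle\psi,\sfb_\infty\phi\rangle-\|\psi\|^2$. Its supremum over
$\psi$ is $\|\sfb_\infty\phi\|^2$. Hence
$\liminf{\cal E}_L\geq{\cal E}_\infty$, and the convergence is proved.

\subsection{The value of the limit}

For each interval, let $z_L(\sigma)=\|\Xi_s^{1/2}\beta(L+\sigma)\|$. By
Eqs.~(\ref{eq:expansion}) and (\ref{eq:trace}),
\begin{equation}
-\frac{sF'(s)}{F(s)}=\sum_{\rm intervals}\int_{y_0-L}^\infty
\e^{-\sigma}\exp(-\e^{-\sigma})\,z_L(\sigma)^2\,d\sigma
+O(s\,\e^{-s\lambda_0})\,,
\label{eq:final}
\end{equation}
where the error term accounts for $\Delta\geq\lambda_0$. Since $\beta$ is
Lipschitz and $0\leq\Xi_s\leq1$, the $z_L$ are Lipschitz, uniformly in $L$.
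Let $\chi\geq0$ belong to the given interval, have unit integral, and be
supported within $\delta$ of $\sigma$. Then
$\sfb\,\chi^L=\int\chi(\sigma')\beta(L+\sigma')\,d\sigma'$, so
\begin{equation}
|z_L(\sigma)-{\cal E}_L(\chi)^{1/2}|\leq C\delta\,.
\end{equation}
It follows that $z_L(\sigma)\leq C(1+|\sigma|)$, and that $z_L(\sigma)$
converges to $\lim_{\delta\to0}{\cal E}_\infty(\chi)^{1/2}$. In
Eq.~(\ref{eq:Einf}) the intervals decouple, and neither $p$ nor $f$ appears.
Dominated convergence in Eq.~(\ref{eq:final}) therefore gives
\begin{equation}
\lim_{s\to\infty}\frac{sF'(s)}{F(s)}=-k\,\alpha_0\,,
\end{equation}
where $\alpha_0$ is a finite absolute constant. In particular, $F$ does not
decay exponentially. As $T+Q\geq0$, this shows that $-Q$ is the lower end both
of the vacuum distribution and of the spectrum of $T$.

Finally, take $p=1$ and let $f$ be a Gaussian, which is flat with $k=1$. Then
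$T$ is the averaged chiral stress tensor with $c=1$, and Eq.~(\ref{eq:gamma})
gives $F(s)=(1+s/\beta_0)^{-1/24}$. Hence $\alpha_0=1/24$, which completes the
proof of Eq.~(\ref{eq:main}).

\section{Stress Tensor Fluctuations}

Now consider a sum, with positive coefficients, of the squares of $N$ fields
which have vanishing mutual two-point functions on the worldline, each being a
multiple of a field $\Phi$. The corresponding one-particle subspaces are
orthogonal, so the terms are independent in the vacuum. Their lower bounds add
and their generating functions multiply. Equation~(\ref{eq:edge}) then holds
for any flat sampling function, with
\begin{equation}
\alpha=\frac{N\,k}{24}\,,
\label{eq:alpha}
\end{equation}
and with $-Q$ equal to the optimal quantum inequality bound.

For the minimally coupled massless scalar field in $d$ spacetime dimensions,
the energy density is $\frac12[\dot\varphi^2+(\nabla\varphi)^2]$. By rotational
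symmetry, the $d$ derivatives are uncorrelated on the worldline, and each has
$p=d-1$. Thus $N=d$ for every even $d$. For the electromagnetic field in four
dimensions, the six components of $\bf E$ and $\bf B$ are uncorrelated on the
worldline and have $p=3$~\cite{FFR12}. For a sampling function with one
interval, we therefore have in four dimensions
\begin{equation}
{\rm Prob}\,(\bar\rho\leq-Q+\epsilon)=
\begin{cases}
\epsilon^{1/6}\,{\cal L}(\epsilon)\,,&\mbox{scalar field,}\\
\epsilon^{1/4}\,{\cal L}(\epsilon)\,,&\mbox{electromagnetic field,}
\end{cases}
\end{equation}
where $\bar\rho$ is the averaged energy density. Similarly, the exponent is
$1/8$ for ${\bf E}^2$, and $1/24$ for $\varphi^2$ or $\dot\varphi^2$.

In all of these cases there is no atom at the bound, but the probability
divided by $\epsilon$ diverges as $\epsilon\to0$. This is the spike asked about
in Ref.~\cite{FFR14}. For the scalar field, of the outcomes which lie within a
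small distance $\epsilon$ of the bound, a limiting fraction of one half lie
within $\epsilon/64$. The Gamma distribution also survives as a local limit.
If the vacuum distribution is reweighted by $\e^{-s\bar\rho}$, then
$s(\bar\rho+Q)$ has Laplace transform $F((1+a)s)/F(s)\to(1+a)^{-\alpha}$. It
thus converges to a Gamma variable of shape $\alpha$ as $s\to\infty$.

The result extends to every unitary, positive energy conformal field theory in
two dimensions, for flat $f$ of compact support. Fewster and
Hollands~\cite{FH19} showed that the vacuum characteristic function of an
averaged chiral stress tensor is $\exp[c\,\Upsilon_f(t)]$, with $\Upsilon_f$
independent of the theory. The optimal bound is also proportional to
$c$~\cite{FH05}. By analytic continuation, $F$ is then the $c$th power of the
function for the free field, and the exponent is $ck/24$.

The known exact solutions show that some condition such as flatness is needed.
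For $p=1$ and $f\propto(1+t^2)^{-j}$, the exponent is
$j^2/[12(2j+1)(j+1)]$. For $f\propto t^{2j}\e^{-t^2}$ it is
$(4j-1)/[24(2j-1)]$~\cite{FH19,AF19}. These depend on $j$, but as $j\to\infty$
they tend to $1/24$ and $2/24$, the values given by Eq.~(\ref{eq:alpha}) for
one and two intervals. The present argument does not determine the slowly
varying factor $\cal L$, or show that the distribution has a density. Nor does
it cover Lorentzian sampling, massive fields, odd dimensions, or averages over
space as well as time.

Lastly, consider the electromagnetic field in the conformal vacuum of a
spatially flat universe with scale factor $a$, such as de Sitter space during
inflation. The energy density seen by a comoving observer is $a^{-4}$ times the
Minkowski operator, plus a c-number. A proper time average with $f$ is thus a
conformal time average with $a^{-3}f$. If $f$ is flat and of compact support,
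then $|w'|\to\infty$ at the ends, so this smooth change of variable and weight
preserves Eq.~(\ref{eq:flat}). The exponent is therefore $k/4$ for any smooth
expansion history, even when the measurement lasts for many Hubble times.

\end{document}
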